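# A short proof and a correction of the cookie-cutter theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnider and Soberón state that any $d+1$ masses in $\mathbb R^d$ can be bisected by a homothet of a prescribed smooth body, with half-spaces allowed as limits. We give a short degree proof for every body of nonzero Euler characteristic, and in particular for every star-shaped one. The hypothesis cannot be removed: the original statement is false for every round annulus. Their companion theorem on similar copies of non-smooth shapes is also false, even for a star-shaped union of eight triangles.

## 1. Introduction

A *mass* is a finite, nonzero, absolutely continuous Borel measure on $\mathbb R^d$. A set $A$ *bisects* $\mu$ if $\mu(A)=\mu(\mathbb R^d)/2$. A *smooth body* is a nonempty compact $d$-dimensional $C^1$ submanifold of $\mathbb R^d$ with boundary. It need not be connected.

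A *homothet* of $C$ is a set $sC+c$ with $s>0$. A *similar copy* may also be rotated and reflected. A set $A$ is a *limit* of sets $A_n$ if $\mathbf 1_{A_n}\to\mathbf 1_A$ locally in $L^1$. In that case $\mu(A_n)\to\mu(A)$ for every mass $\mu$. Every half-space is a limit of homothets of any given smooth body: magnify about a point where the corresponding linear functional is extremal.

### Previous results

Stone and Tukey [6] showed that any $d+1$ masses are bisected by a ball or a half-space. The two main theorems of Schnider and Soberón [5] extend this as follows.

* **(A)** [5, Theorem 1.1] For every smooth body $C$, any $d+1$ masses are bisected by a homothet of $C$ or a limit of homothets.
* **(B)** [5, Theorem 1.3] For every compact $C$ with nonempty interior and at least one smooth boundary point, any $d+1$ masses are bisected by a similar copy of $C$ or a limit of similar copies.

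The star-shaped cases are Theorems 2.1 and 5.1 of [5]. I know of no other proofs of these statements.

For star-shaped $C$, the argument for (A) selects a bisecting scale for each centre. It then parametrizes $\partial C$ by rays, attaches a collar of rotating half-spaces, and applies the Borsuk–Ulam theorem. General $C$ is treated with a further Borsuk–Ulam-type theorem.

### What is new

Statements (A) and (B) cannot be proved as printed, because both are false. Our main result is a short proof of the following corrected form of (A).

**Theorem 1.** *Let $C\subset\mathbb R^d$ be a smooth body with Euler characteristic $\chi(C)\ne0$. Then any $d+1$ masses are simultaneously bisected by a homothet of $C$ or by a half-space.*

A star-shaped body is contractible and has $\chi=1$. So Theorem 1 contains [5, Theorem 2.1] in full, and it also covers many bodies that are not star-shaped.

The proof is a single homotopy, whose parameter is the size of the homothet. It needs no choice of bisecting scales, no parametrization of $\partial C$, no collar, and no new Borsuk–Ulam-type theorem. It is contained in Section 2. The rest of the paper proves the two counterexamples.

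**Theorem 2.** *Let $d\ge2$, and write $\mathbb R^d=\mathbb C^k\times\mathbb R^m$ with $m\in\{0,1\}$. For $0<r<1$, consider the smooth body*
$$C=\{(w,z):(|w|^2-1)^2+|z|^2\le r^2\}.$$
*There are $d+1$ masses that are not simultaneously bisected by any homothet of $C$ or any limit of homothets.*

Thus (A) fails in every dimension $d\geq2$. For even $d$, the body $C$ is a round shell with an arbitrary ratio of radii. Its similar copies are all homothets, so (B) fails as well. A round shell has $\chi=1+(-1)^{d-1}$, so Theorems 1 and 2 show that it satisfies (A) exactly when $d$ is odd.

Unlike (A), statement (B) is not rescued by assuming that $C$ is star-shaped.

**Theorem 3.** *Let $C_\alpha\subset\mathbb R^2$ be the union of the eight rotations of the triangle $\{|y_2|\le\alpha y_1,\ y_1\le1\}$ about the origin by multiples of $\pi/4$. For all small $\alpha>0$, there are three masses that are not simultaneously bisected by any similar copy of $C_\alpha$ or any limit of similar copies.*

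**Credit.** The map $H$ below is the usual ham sandwich map of Stone and Tukey [6]. The Euler characteristic condition goes back to Gromov's work on inscribing a homothet of a given simplex in a hypersurface [1]; see also [3]. Theorem 1 is an analogue of Gromov's theorem, with masses in place of vertices.

## 2. Proof of Theorem 1

The degree of a map $S^d\to\mathbb R^{d+1}\setminus\{0\}$ means the degree of its normalization. Besides the basic properties of degree, we use two textbook facts.

* **Borsuk** [2, Proposition 2B.6]. An odd map $S^d\to S^d$ has odd degree.
* **Poincaré–Hopf** [4, §6]. If a smooth vector field on a compact manifold $C$ has isolated zeros and points outward along $\partial C$, then its indices sum to $\chi(C)$.

Using a partition of unity, choose a $C^1$ function $g:\mathbb R^d\to\mathbb R$ that is positive inside $C$, negative outside $C$, has $\nabla g\ne0$ on $\partial C$, and equals $-1$ outside a bounded set. Then $(g,\nabla g)$ is a continuous nowhere zero map on $S^d=\mathbb R^d\cup\{\infty\}$, and
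$$\deg(g,\nabla g)=\pm\chi(C).\tag{1}$$
Indeed, a $C^1$-small, compactly supported perturbation of $g$ changes neither the degree nor the topology of $\{g\ge0\}$. So we may assume that $g$ is smooth, with nondegenerate critical points in $C$. These points are the preimages of the pole $(1,0)$. Up to one global sign, each counts with the sign of its Hessian determinant. Now (1) is the Poincaré–Hopf theorem for $-\nabla g$.

The only analytic ingredient is that huge homothets look like half-spaces. We use the convention $\infty+y=\infty$.

**Lemma.** *Let $x_n\in S^d$ and $t_n\to0^+$. Along a subsequence, both*
$$\operatorname{sgn}g(x_n+t_ny)\qquad\text{and}\qquad\operatorname{sgn}\big(g(x_n)+t_n\nabla g(x_n)\cdot y\big)$$
*converge for almost every $y$ to the same function $\operatorname{sgn}(a+v\cdot y)$. Here $a\in[-\infty,\infty]$, and $v\neq0$ if $a$ is finite.*

*Proof.* Pass to a subsequence with $x_n\to x$ and $g(x_n)/t_n\to a$, and put $v=\nabla g(x)$. If $a$ is finite, then $g(x)=0$, so $v\ne0$. Divide both arguments of $\operatorname{sgn}$ by $t_n$. By the mean value theorem, both quotients tend to $a+v\cdot y$, which is nonzero for almost every $y$. ∎

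**Proof of Theorem 1.** Write the masses as a vector measure $\mu=(\mu_0,\dots,\mu_d)$. For $x\in S^d$, $t>0$ and $(a,v)\in\mathbb R^{d+1}\setminus\{0\}$, put
$$F_t(x)=\int\operatorname{sgn}g(x+ty)\,d\mu(y),\qquad H(a,v)=\int\operatorname{sgn}(a+v\cdot y)\,d\mu(y).$$
Both maps take values in $\mathbb R^{d+1}$. They are continuous in all their variables by dominated convergence, since $\partial C$ and hyperplanes are null sets.

A zero of $F_t$ has $x\ne\infty$ and gives the bisecting homothet $(C-x)/t$. A zero of $H$ has $v\ne0$ and gives a bisecting half-space. Suppose there are no zeros. Then $\deg F_t$ is independent of $t$.

*Large $t$.* The volume of $(C-x)/t$ tends to $0$ uniformly in $x$. By absolute continuity, the $\mu_0$-coordinate of $F_t$ is eventually negative on all of $S^d$. Hence $\deg F_t=0$.

*Small $t$.* By the Lemma and dominated convergence,
$$F_t-H\circ(g,t\nabla g)\to0\quad\text{uniformly on }S^d\text{ as }t\to0 .$$
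Since $H$ is invariant under positive scaling, $|H|$ is bounded away from zero. So for small $t$, the straight-line homotopy from $F_t$ to $H\circ(g,t\nabla g)$ avoids zero. Also, $(g,t\nabla g)$ has the same degree as $(g,\nabla g)$. By (1),
$$\deg F_t=\pm\chi(C)\cdot\deg\big(H|_{S^d}\big).$$
This is nonzero because $H$ is odd and $\chi(C)\neq0$, a contradiction. ∎

**Remark.** If $C$ is star-shaped about an interior point $0$, Poincaré–Hopf is unnecessary. On $\partial C$ we have $x\cdot\nabla g\le0$. So we can deform $\nabla g$ linearly to $-2x/(1+|x|^2)$, and then $g$ linearly to $(1-|x|^2)/(1+|x|^2)$, without the pair ever vanishing. The result is inverse stereographic projection, which has degree $\pm1$.

## 3. Proof of Theorem 2

The only critical values of $(|w|^2-1)^2+|z|^2$ are $0$ and $1$, so $C$ is a smooth body.

**Limits.** Given homothets $(C-x_n)/t_n$, pass to a subsequence with $(x_n,t_n)\to(x,t)$ in $S^d\times[0,\infty]$. If $t>0$, the limit is a homothet or is empty, up to a null set. If $t=0$, the Lemma shows that it is a half-space, $\emptyset$ or $\mathbb R^d$. So it suffices to exclude homothets and half-spaces.

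**The masses.** Write $x=(w,z)$. Let $\mu_0$ be the probability measure under which $w/|w|$, $\log|w|$ and $z$ are independent, with $w/|w|$ uniform on the sphere and the other two centred Gaussians. Its density is positive almost everywhere.

On a centred homothet $sC$, the quantity $\log|w|$ ranges over an interval whose length does not depend on $s$. Choose the variance of $\log|w|$ so large that
$$\mu_0(sC)<\tfrac12\quad\text{for all }s>0.\tag{2}$$
Put
$$d\omega=\frac{d\mu_0}{(1+|x|^2)^2},\qquad V(x)=\big(w+i|w|^2w,\ z\big)\in\mathbb R^d,$$
and let $d\mu_j=d\mu_0+V_j\,d\omega$ for $1\le j\le d$. These are probability measures, because $V$ is odd and $|V|\le|x|(1+|x|^2)\le\frac12(1+|x|^2)^2$.

**No bisector exists.** Suppose a homothet or half-space $A$ bisects all the $\mu_j$. Then $\int_AV\,d\omega=0$. Write $A=\{P\le\text{const}\}$, where
$$P=(|w-c|^2-s^2)^2+s^2|z-e|^2\quad\text{if }A=sC+(c,e),$$
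and $P=-c\cdot w-e\cdot z$ if $A$ is a half-space. Dots denote real inner products.

Both $A$ and $\omega$ are invariant under the real orthogonal maps of $w$ that fix $c$. Hence $\int_Aw\,d\omega$ and $\int_A|w|^2w\,d\omega$ are real multiples of $c$. Since $ic\perp c$, the equation $\int_AV\,d\omega=0$ forces
$$\int_Aw\,d\omega=\int_A|w|^2w\,d\omega=0,\qquad\int_Az\,d\omega=0.\tag{3}$$

In the two cases, the odd function $Q(x)=P(-x)-P(x)$ equals
$$8(|w|^2+|c|^2-s^2)\,c\cdot w+4s^2\,e\cdot z\qquad\text{or}\qquad2c\cdot w+2e\cdot z.$$
By (3), $\int_AQ\,d\omega=0$. The symmetric set $A\cap(-A)$ contributes zero to this integral, and $Q>0$ on $A\setminus(-A)$. Therefore $A=-A$ up to a null set.

This is impossible for a half-space. For a homothet it forces the centroid $(c,e)$ to be $0$, and then (2) says that $A$ does not bisect $\mu_0$. ∎

## 4. Proof of Theorem 3

We call the eight triangles of a copy of $C_\alpha$ its *petals*, and their common vertex its *apex*. Let $B_r$ be the disc of radius $r$ about the origin. Let $b\in(0,1)$ be such that the strip $|y_2|\le b$ contains half the area of $B_1$. Put
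$$R=\frac{3b}{4\alpha},\qquad\kappa=\alpha^{-1/2},$$
$$d\mu_0=(\mathbf 1_{B_1}+\kappa R^{-3}\mathbf 1_{B_R})\,dy,\qquad d\mu_j=(R+y_j)\,d\mu_0\quad(j=1,2).$$
For a set $A$, write
$$\big(X_r(A),Y_r(A)\big)=r^{-3}\int_{A\cap B_r}y\,dy.$$

A set $A$ bisects the three masses exactly when it bisects $\mu_0$ and $\int_Ay\,d\mu_0=0$. The second summand of $\mu_0$ has total mass $O(\sqrt\alpha)$.

Suppose the theorem fails along a sequence $\alpha\to0$. Approximating limits by actual copies, we obtain similar copies $A=A_\alpha$ of $C_\alpha$ with
$$\operatorname{area}(A\cap B_1)\to\pi/2,\tag{4}$$
$$X_1(A)+\kappa X_R(A)=O(\alpha),\qquad Y_1(A)+\kappa Y_R(A)=O(\alpha).\tag{5}$$
These conditions are unchanged by rotating $A$ about the origin. We will show that $A$ looks like a centred strip inside $B_1$, and that the neighbouring petals then violate (5).

**Step 1: only one petal meets $B_1$.** For small $\alpha$, distinct petals are separated by an angle of at least $\pi/6$. So if $B_r$ meets two petals, it lies within distance $6r$ of the apex, and $\operatorname{area}(A\cap B_r)=O(\alpha r^2)$.

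By (4), $B_1$ therefore meets exactly one petal $T$. The same estimate with $r=R$ shows that replacing $A$ by $T$ changes $X_R$ and $Y_R$ by $O(\alpha)$. Since $\kappa\alpha\to0$, (5) gives
$$X_1(T)+\kappa X_R(T)\to0,\qquad Y_1(T)+\kappa Y_R(T)\to0.\tag{6}$$
Rotate so that
$$T=\{|y_2-e|\le\alpha(y_1+D),\ y_1\le a\}.$$
The apex is $(-D,e)$, and $a\ge-1$ because $T$ meets $B_1$.

**Step 2: $\alpha D\to b$ and $e\to0$.** Every vertical section of $T$ is centred at height $e$. Hence $Y_1(T)$ and $Y_R(T)$ are both nonnegative or both nonpositive, and (6) gives $Y_1(T)\to0$.

Let $\lambda(u)$ be the length of the section of $T\cap B_r$ at $y_1=u$. For $u>0$ we have $\lambda(u)-\lambda(-u)\le4\alpha u$. So for every $r$,
$$X_r(T)=r^{-3}\int_0^ru\big(\lambda(u)-\lambda(-u)\big)\,du\le\tfrac43\alpha.\tag{7}$$
Together with (6) and $\kappa\alpha\to0$, this gives $X_1(T)\to0$.

Pass to a subsequence along which $a\to a_0$, $e-\alpha D\to p$ and $e+\alpha D\to q$ in $[-\infty,\infty]$. Then $T\cap B_1$ tends to $S\cap\{y_1\le a_0\}$, where $S=B_1\cap\{p\le y_2\le q\}$. This limit has area $\pi/2$ and centroid $0$.

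The set $S$ is symmetric in $y_1$, and cutting off a right-hand part of positive area would move its centroid to the left. So the limit equals $S$ up to a null set. With $p,q$ truncated to $[-1,1]$, we have $p<q$ and
$$0=\int_Sy_2\,dy=\tfrac23\big((1-p^2)^{3/2}-(1-q^2)^{3/2}\big).$$
Thus $p=-q$, and the area condition gives $q=b$. As $b<1$, no truncation occurred. Hence $\alpha D\to b$ and $e\to0$.

**Step 3: $X_R(A)\le-\gamma\alpha$ for a constant $\gamma>0$.** Rescale the plane by $1/D$. The apex tends to $(-1,0)$, the disc $B_R$ tends to $B_{3/4}$, and the petals have length at least $1-o(1)$.

Use polar coordinates $(\rho,\varphi)$ about the apex, so that $y_1=\rho\cos\varphi-1$. Only the petals in the directions $0$ and $\pm\pi/4$ meet the disc. In the limit, the ray in such a direction $\varphi$ meets the disc in the chord $|\rho-\cos\varphi|\le\ell$, where $\ell^2=\frac9{16}-\sin^2\varphi$. This chord contributes, per unit angle,
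$$I(\varphi)=\int_{\cos\varphi-\ell}^{\cos\varphi+\ell}(\rho\cos\varphi-1)\,\rho\,d\rho=2\ell\cos\varphi\,\Big(\frac{\ell^2}3-\sin^2\varphi\Big)$$
to the integral of $y_1$. We have $\ell=\frac34$ at $\varphi=0$ and $\ell=\frac14$ at $\varphi=\pm\frac\pi4$, so
$$I(0)+2I(\pi/4)=\frac{27-23\sqrt2}{96}<0.$$

The two side petals eventually contain their whole chords, because $\frac{\sqrt2}2+\frac14<1$. The middle petal may end inside the disc. Any missing part of its chords has $y_1\ge-1/D$, so omitting it raises the contribution per unit angle by at most $o(1)$.

Each petal has angle $2\arctan\alpha$. Therefore, for small $\alpha$,
$$X_R(A)\le\Big(\frac DR\Big)^3\cdot2\arctan\alpha\cdot\Big(\frac{27-23\sqrt2}{96}+o(1)\Big)\le-\gamma\alpha .$$

**Conclusion.** By (7), $X_1(A)=X_1(T)\le\frac43\alpha$. Hence
$$X_1(A)+\kappa X_R(A)\le\big(\tfrac43-\gamma\kappa\big)\alpha.$$
Since $\kappa\to\infty$, this contradicts (5). ∎

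## 5. Where the original arguments fail

For general smooth bodies, Section 6 of [5] extends the test map to infinity by analogy with the star-shaped case. That extension assigns one tangent hyperplane to each ray from the base point. A ray can, however, cross the boundary of an annulus three times. In (1), the inner and outer circles contribute with opposite signs and cancel.

The argument for (B) rests on [5, Theorem 4.2]. It concerns a certain space of orthonormal bases $(v_0,\dots,v_d)$ of $\mathbb R^{d+1}$, and asserts that every map from this space to $\mathbb R^d$ that is odd in $v_0$ has a zero. The map $(\det(v_0,\dots,v_d),0,\dots,0)$ is a counterexample.

Our examples do not contradict the special results of [5] on cylinders and hypercubes, which we do not treat. The star centre of $C_\alpha$ lies on its boundary. We leave open whether (B) holds for convex bodies, or for sets that are star-shaped about an interior point.
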